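\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}

\begin{document}
\title{Staircases, Bressoud's mod 8 sums, and the quadruple sums for Nandi's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer calculation, of the theorem of Baker, Kanade, Russell, and Sadowski that expresses the generating functions of Nandi's partitions by quadruple sums. After a staircase is removed, the theorem reduces to three classical recurrences for Bressoud's mod 8 triple sums, which we prove directly. The argument yields manifestly positive sum sides for all three of Nandi's identities. The same device reduces the companion mod 10 identities to the Rogers--Ramanujan identities by way of the $q$-Gauss sum.
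\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

From a study of the level $4$ standard modules of $\mathrm{A}_2^{(2)}$, Nandi~\cite{Nan} was led to conjecture three partition identities of modulus $14$. Takigiku and Tsuchioka~\cite{TT} proved them, starting from a system of $q$-difference equations for seven generating functions $F_0,\dots,F_5,F_7$. Baker, Kanade, Russell, and Sadowski~\cite{BKRS} then connected these identities with the quadratic form
\begin{equation}\label{eq:Q}
Q=2i^2+6ij+4ik+2i\ell+6j^2+8jk+4j\ell+3k^2+3k\ell+\ell^2,
\end{equation}
which they obtained from the principal subspace of the basic $\mathrm{E}_6^{(2)}$-module. Their main theorem (Theorem~\ref{thm:main} below) writes each of $F_1(x,q)$, $F_5(x,q)$, and $F_7(x,q)$ as a single positive quadruple sum with quadratic part $2Q$. Combined with Nandi's first identity, it gives
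\begin{equation}\label{eq:intro}
\sum_{i,j,k,\ell\ge0}\frac{q^{2Q}}{(q^2;q^2)_i(q^2;q^2)_j(q;q)_k(q;q)_\ell}
=\frac{1}{(q^2,q^3,q^4,q^{10},q^{11},q^{12};q^{14})_\infty}.
\end{equation}

The proof in~\cite{BKRS} uses a computer twice. First, the Murray--Miller algorithm produces a fifth-order difference equation for each of the three functions. Second, each equation is exhibited as a linear combination of contiguous relations among quadruple sums; these combinations are too large to check by hand and are supplied in separate files. More recently, Takigiku and Tsuchioka~\cite{TT2} found different positive quadruple sums for the first and third of Nandi's sets of partitions, and identified them with the generating functions by comparing machine-generated difference equations. We know of no earlier proof of Theorem~\ref{thm:main} that can be checked by hand.

Our starting point is that $2Q$ is a sum of four squares:
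\begin{equation}\label{eq:squares}
2Q=(2i+3j+2k+\ell)^2+(j+k+\ell)^2+(j+k)^2+j^2.
\end{equation}
In the quadruple sums, $n=2i+3j+2k+\ell$ is the exponent of $x$. The first square can therefore be deleted by dividing the coefficient of $x^n$ by $q^{n^2}$, that is, by removing the staircase $1+3+\dots+(2n-1)$. The sum over $i$ then splits off as an infinite product, and the remaining triple sum is the one in Bressoud's identities of modulus $8$. We apply the same operation to the system of Takigiku and Tsuchioka, and find that it collapses to Bressoud's recurrences for these triple sums. No higher-order equation is needed.

The individual tools are not new. Kanade and Russell~\cite{KR} used staircases to find sum sides for many partition identities, including Capparelli's. Simplifying a $q$-difference equation by rescaling coefficients and extracting infinite products is a standard technique; see Bringmann, Jennings-Shaffer, and Mahlburg~\cite{BJM} and Takigiku and Tsuchioka~\cite{TT}. The recurrences go back to Bressoud~\cite{Br1,Br2}, and we derive them from contiguous relations of the kind used by Chern~\cite{Che} and in~\cite{BKRS}. What appears to be new is the link between Nandi's partitions and Bressoud's sums.

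Section~\ref{sec:warmup} proves the recurrences, and Section~\ref{sec:nandi} proves the main theorem. The only summation formula in that proof is Euler's expansion of $1/(z;q)_\infty$. We also obtain manifestly positive sum sides for the second and third identities, for which~\cite{BKRS} gives signed ones. As in~\cite{BKRS}, the system for the $F_v$ and the final passage from partitions to mod $14$ products are quoted from~\cite{TT}; the latter plays no part in the main theorem. Section~\ref{sec:mod10} is independent of Sections~\ref{sec:warmup} and~\ref{sec:nandi}, and gives a direct proof of the mod $10$ identities of~\cite{BKRS}.

\section{Notation and preliminaries}

\subsection{Partitions}
The parts of a partition $\lambda$ are listed from largest to smallest. We write $|\lambda|$ for their sum, $\ell(\lambda)$ for their number, and $m_i(\lambda)$ for the number of parts equal to $i$. A \emph{run} of $\lambda$ is a block $\lambda_s,\lambda_{s+1},\dots,\lambda_t$ of adjacent parts, and its \emph{pattern} is $[\lambda_s-\lambda_{s+1},\dots,\lambda_{t-1}-\lambda_t]$. For a set $\sC$ of partitions, put $f_\sC(x)=\sum_{\lambda\in\sC}x^{\ell(\lambda)}q^{|\lambda|}$.

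\subsection{\texorpdfstring{$q$-Series}{q-Series}}
Series in $x$ are taken in the ring $\sR=\ZZ((q))[[x]]$, and the argument $q$ is omitted. We put $(z;q)_n=\prod_{0\le t<n}(1-zq^t)$ and $\theta(z;q)=(z;q)_\infty(q/z;q)_\infty$. Several arguments before the semicolon indicate a product. We need Euler's identity \cite[Cor.~2.2]{And}
\begin{equation}\label{eq:euler}
\sum_{n\ge0}\frac{z^n}{(q;q)_n}=\frac1{(z;q)_\infty}.
\end{equation}

\subsection{Staircases}
Define $\sL:\sR\to\sR$ by
\[
\sL\Big[\sum_{n\ge0}g_nx^n\Big]=\sum_{n\ge0}q^{n^2}g_nx^n .
\]
This is a $\ZZ((q))$-linear bijection that preserves the value at $x=0$. If $F=\sL[G]$, then
\begin{equation}\label{eq:rules}
F(xq^2)=\sL[G(xq^2)],\qquad
xqF(xq^2)=\sL[xG(x)],\qquad
x^2q^4F(xq^2)=\sL[x^2G(xq^{-2})].
\end{equation}
Indeed, for $G=x^n$, both sides of the three rules equal $q^{n^2+2n}x^n$, $q^{n^2+2n+1}x^{n+1}$, and $q^{n^2+2n+4}x^{n+2}$, respectively.

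\section{Warmup: Bressoud's mod 8 sums}\label{sec:warmup}

For integers $r,s,t$, let
\begin{equation}
T_{r,s,t}(x)=\sum_{a\ge b\ge c\ge0}
\frac{x^{a+b+c}\,q^{a^2+b^2+c^2+ra+sb+tc}}{(q;q)_{a-b}(q;q)_{b-c}(q^2;q^2)_c}.
\end{equation}
At $x=1$, the series $T_{0,0,0}$, $T_{0,0,1}$, $T_{0,1,1}$, and $T_{1,1,1}$ are the sum sides of Bressoud's mod $8$ identities~\cite{Br2}. We have $T_{r,s,t}(0)=1$ and $T_{r,s,t}(xq)=T_{r+1,s+1,t+1}(x)$. Moreover,
\begin{align}
T_{r,s,t}-T_{r+1,s-1,t}&=xq^{r+1}\,T_{r+2,s,t},\label{eq:c1}\\
T_{r,s,t}-T_{r,s+1,t-1}&=x^2q^{r+s+2}\,T_{r+2,s+2,t},\label{eq:c2}\\
T_{r,s,t}-T_{r,s,t+2}&=x^3q^{r+s+t+3}\,T_{r+2,s+2,t+2}.\label{eq:c3}
\end{align}
To see this, note that the three differences multiply the summand of $T_{r,s,t}$ by $1-q^{a-b}$, $1-q^{b-c}$, and $1-q^{2c}$. Cancel this factor against the denominator, and replace $(a,b,c)$ by $(a+1,b,c)$, $(a+1,b+1,c)$, and $(a+1,b+1,c+1)$, respectively.

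\begin{prop}\label{prop:bressoud}
The equations
\begin{align}
U(x)&=(1+xq)V(xq^2),\label{eq:U}\\
V(x)&=W(x)+x(1+x)U(x),\label{eq:V}\\
W(x)&=U(x)+x^2q^2(1+xq)W(xq^2)\label{eq:W}
\end{align}
have exactly one solution in $\sR$ with $U(0)=V(0)=W(0)=1$, namely
\[
U=T_{0,1,1},\qquad V=T_{-1,-1,0},\qquad W=T_{0,0,0}.
\]
\end{prop}

\begin{proof}
Suppose that two solutions agree modulo $x^n$, where $n\ge1$, and let $u,v,w$ be the coefficients of $x^n$ in their difference. The equations give $u=q^{2n}v$ and $v=w=u$, so $u=v=w=0$. Uniqueness follows by induction.

For the stated series, we first record two relations. Using \eqref{eq:c3} and then \eqref{eq:c2},
\begin{equation}\label{eq:00t}
T_{0,0,t}=T_{0,0,t+2}+x^3q^{t+3}T_{2,2,t+2}
=T_{0,1,t+1}+x^2q^2(1+xq^{t+1})T_{2,2,t+2}.
\end{equation}
Using \eqref{eq:c1}, then \eqref{eq:c2}, and then \eqref{eq:c1} again,
\begin{equation}\label{eq:01t}
\begin{split}
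T_{0,1,t}=T_{1,0,t}+xqT_{2,1,t}
&=T_{1,1,t-1}+xq\,(T_{2,1,t}+xq^2T_{3,2,t})\\
&=T_{1,1,t-1}+xqT_{1,2,t}.
\end{split}
\end{equation}
The case $t=0$ of \eqref{eq:00t} is \eqref{eq:W}. Next, take $t=1$ in \eqref{eq:01t}, and rewrite $T_{1,1,0}$ by \eqref{eq:c3} and $T_{1,2,1}$ by \eqref{eq:c2}:
\[
T_{0,1,1}=(T_{1,1,2}+x^3q^5T_{3,3,2})+xq\,(T_{1,1,2}-x^2q^4T_{3,3,2})=(1+xq)T_{1,1,2}.
\]
This is \eqref{eq:U}. Under $x\mapsto xq$ it becomes $T_{1,2,2}=(1+xq^2)T_{2,2,3}$. Hence \eqref{eq:00t} with $t=1$, followed by \eqref{eq:01t} with $t=2$, gives
\[
T_{0,0,1}=T_{0,1,2}+x^2q^2T_{1,2,2}=T_{1,1,1}+xq(1+xq)T_{1,2,2}.
\]
This is \eqref{eq:V} with $xq$ in place of $x$.
\end{proof}

\section{Quadruple sums for Nandi's identities}\label{sec:nandi}

\subsection{The identities}
A partition belongs to $\sN$ when
\begin{enumerate}
\item none of its runs has pattern $[1]$, $[0,0]$, $[0,2]$, $[2,0]$, or $[0,3]$, and
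\item none of its runs with odd sum has pattern $[3,0]$, $[0,4]$, $[4,0]$, or $[3,2,\dots,2,3,0]$, where the string of $2$'s may be empty.
\end{enumerate}
Nandi's identities concern three subsets of $\sN$. The set $\sN_1$ is cut out by $m_1=0$, and $\sN_2$ by $m_1,m_2,m_3\le1$. The set $\sN_3$ is cut out by $m_1=m_3=0$, $m_2\le1$, and the absence of the runs $2k+3,2k,2k-2,\dots,2$ for $k\ge1$.

\begin{thm}[Nandi's identities; Takigiku and Tsuchioka {\cite[Thm.~1.3]{TT}}]\label{thm:nandi}
\[
f_{\sN_1}(1)=\frac1{\theta(q^2,q^3,q^4;q^{14})},\quad
f_{\sN_2}(1)=\frac1{\theta(q,q^4,q^6;q^{14})},\quad
f_{\sN_3}(1)=\frac1{\theta(q^2,q^5,q^6;q^{14})}.
\]
\end{thm}

\subsection{Difference equations}
The series $F_0,\dots,F_5,F_7$ of Takigiku and Tsuchioka \cite[\S4.1]{TT} are generating functions of subsets of $\sN$, with
\begin{equation}\label{eq:meaning}
F_7=f_{\sN_1},\qquad F_3=f_{\sN_2},\qquad F_4=f_{\sN_3}.
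\end{equation}
They satisfy $F_v(0)=1$ for every $v$, and
\begin{equation}\label{eq:system}
\begin{bmatrix}F_0(x)\\F_1(x)\\F_2(x)\\F_3(x)\\F_4(x)\\F_5(x)\\F_7(x)\end{bmatrix}
=
\begin{bmatrix}
1&xq^2&x^2q^4&xq&x^2q^2&0&0\\
0&xq^2&0&0&0&1&0\\
0&0&0&0&0&0&1\\
0&xq^2&0&xq&0&1&0\\
0&0&0&0&xq^2&0&1\\
1&xq^2&x^2q^4&xq&0&0&0\\
1&xq^2&x^2q^4&0&0&0&0
\end{bmatrix}
\begin{bmatrix}F_0(xq^2)\\F_1(xq^2)\\F_2(xq^2)\\F_3(xq^2)\\F_4(xq^2)\\F_5(xq^2)\\F_7(xq^2)\end{bmatrix}.
\end{equation}
The main theorem uses only this system and these initial values. We remove the staircase by writing $F_v=\sL[G_v]$.

\begin{prop}\label{prop:reduce}
The series
\[
U=(x^2q^2;q^2)_\infty\,G_1,\qquad V=(x^2;q^2)_\infty\,G_5,\qquad W=(x^2;q^2)_\infty\,G_7
\]
satisfy \eqref{eq:U}--\eqref{eq:W}.
\end{prop}

\begin{proof}
In \eqref{eq:system}, subtract the equation for $F_5$ from that for $F_0$, the equation for $F_1$ from that for $F_3$, and the equation for $F_7$ from that for $F_5$. By \eqref{eq:rules}, the seven equations become
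\begin{align}
G_0(x)&=G_5(x)+x^2q^{-2}G_4(xq^{-2}),\label{eq:G0}\\
G_1(x)&=xqG_1(x)+G_5(xq^2),\label{eq:G1}\\
G_2(x)&=G_7(xq^2),\label{eq:G2}\\
G_3(x)&=G_1(x)+xG_3(x),\label{eq:G3}\\
G_4(x)&=xqG_4(x)+G_7(xq^2),\label{eq:G4}\\
G_5(x)&=G_7(x)+xG_3(x),\label{eq:G5}\\
G_7(x)&=G_0(xq^2)+xqG_1(x)+x^2G_2(xq^{-2}).\label{eq:G7}
\end{align}
Equations \eqref{eq:G3} and \eqref{eq:G4} say that
\begin{equation}\label{eq:G34}
G_3(x)=\frac{G_1(x)}{1-x},\qquad G_4(x)=\frac{G_7(xq^2)}{1-xq}.
\end{equation}
By \eqref{eq:G0} and \eqref{eq:G1}, the first two terms on the right of \eqref{eq:G7} add up to $G_1(x)+x^2q^2G_4(x)$. By \eqref{eq:G2}, the third is $x^2G_7(x)$. Thus \eqref{eq:G1}, \eqref{eq:G5}, and \eqref{eq:G7} read
\begin{align*}
G_1(x)&=\frac{G_5(xq^2)}{1-xq},\\
G_5(x)&=G_7(x)+\frac{xG_1(x)}{1-x},\\
(1-x^2)G_7(x)&=G_1(x)+\frac{x^2q^2G_7(xq^2)}{1-xq}.
\end{align*}
Multiply the first and third of these by $(x^2q^2;q^2)_\infty=(1-xq)(1+xq)(x^2q^4;q^2)_\infty$, and the second by $(x^2;q^2)_\infty=(1-x)(1+x)(x^2q^2;q^2)_\infty$. The results are \eqref{eq:U}--\eqref{eq:W}.
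\end{proof}

\subsection{Proofs of the sum sides}
With $Q$ as in \eqref{eq:Q}, the quadruple sums of~\cite{BKRS} are
\begin{equation}
S_{A,B,C,D}(x)=\sum_{i,j,k,\ell\ge0}
\frac{x^{2i+3j+2k+\ell}\,q^{2Q+Ai+Bj+Ck+D\ell}}{(q^2;q^2)_i(q^2;q^2)_j(q;q)_k(q;q)_\ell}.
\end{equation}

\begin{thm}[Baker, Kanade, Russell, and Sadowski {\cite[\S5.3]{BKRS}}]\label{thm:main}
\[
F_1(x)=S_{2,2,1,0}(x),\qquad F_5(x)=S_{0,-2,-2,-1}(x),\qquad F_7(x)=S_{0,0,0,0}(x).
\]
\end{thm}

\begin{proof}
In $S_{A,B,C,D}$, put $(a,b,c)=(j+k+\ell,\,j+k,\,j)$. The exponent of $x$ is $n=2i+a+b+c$, and by \eqref{eq:squares} the exponent of $q$ is
\[
n^2+Ai+a^2+b^2+c^2+Da+(C-D)b+(B-C)c.
\]
The factor $q^{n^2}$ is supplied by $\sL$. Summing what remains over $i$ by \eqref{eq:euler}, we get
\begin{equation}\label{eq:factor}
S_{A,B,C,D}=\sL\left[\frac{T_{D,\,C-D,\,B-C}}{(x^2q^A;q^2)_\infty}\right].
\end{equation}
On the other hand, $G_v(0)=1$, so Propositions~\ref{prop:bressoud} and~\ref{prop:reduce} give
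\begin{equation}\label{eq:G157}
G_1=\frac{T_{0,1,1}}{(x^2q^2;q^2)_\infty},\qquad
G_5=\frac{T_{-1,-1,0}}{(x^2;q^2)_\infty},\qquad
G_7=\frac{T_{0,0,0}}{(x^2;q^2)_\infty}.
\end{equation}
Apply $\sL$ and compare with \eqref{eq:factor}.
\end{proof}

This completes the proof of the main theorem. Sum sides for all three identities can now be read off.

\begin{thm}\label{thm:positive}
We have $f_{\sN_1}(x)=S_{0,0,0,0}(x)$ and
\begin{align}
f_{\sN_2}(x)&=S_{0,2,1,0}(x)+xq\,S_{0,2,1,0}(xq^2),\label{eq:N2}\\
f_{\sN_3}(x)&=S_{2,6,4,2}(x)+xq^2S_{2,6,4,2}(xq^2).\label{eq:N3}
\end{align}
Consequently \eqref{eq:intro} holds, as do
\begin{align}
\sum_{i,j,k,\ell\ge0}
\frac{q^{2Q+2j+k}\,(1+q^{4i+6j+4k+2\ell+1})}{(q^2;q^2)_i(q^2;q^2)_j(q;q)_k(q;q)_\ell}
&=\frac1{\theta(q,q^4,q^6;q^{14})},\\
\sum_{i,j,k,\ell\ge0}
\frac{q^{2Q+2i+6j+4k+2\ell}\,(1+q^{4i+6j+4k+2\ell+2})}{(q^2;q^2)_i(q^2;q^2)_j(q;q)_k(q;q)_\ell}
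&=\frac1{\theta(q^2,q^5,q^6;q^{14})}.
\end{align}
\end{thm}

\begin{proof}
By \eqref{eq:G34} and \eqref{eq:G157},
\begin{equation}\label{eq:G34T}
G_3=\frac{(1+x)T_{0,1,1}}{(x^2;q^2)_\infty},\qquad
G_4=\frac{(1+xq)T_{2,2,2}}{(x^2q^2;q^2)_\infty}.
\end{equation}
Apply $\sL$, using \eqref{eq:factor} and the second rule in \eqref{eq:rules}. In view of \eqref{eq:meaning}, this gives \eqref{eq:N2} and \eqref{eq:N3}, while the formula for $f_{\sN_1}$ is part of Theorem~\ref{thm:main}. Since $Q$ is positive definite, we may set $x=1$, and Theorem~\ref{thm:nandi} supplies the products.
\end{proof}

The signed expressions for $f_{\sN_2}$ and $f_{\sN_3}$ in~\cite{BKRS} follow from Theorem~\ref{thm:main} just as they do there. Namely, \eqref{eq:system} gives $F_3-F_1=F_5-F_7$ and
\[
x^2q^{-2}F_4(x)=F_0(xq^{-2})-F_5(xq^{-2}),\qquad
F_0(x)=F_7(xq^{-2})-xF_1(x)-x^2F_7(xq^2).
\]
Since $S_{A,B,C,D}(xq)=S_{A+2,B+3,C+2,D+1}(x)$, we obtain
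\begin{align*}
f_{\sN_2}&=S_{2,2,1,0}+S_{0,-2,-2,-1}-S_{0,0,0,0},\\
f_{\sN_3}&=x^{-2}q^2\,(S_{-8,-12,-8,-4}-S_{-4,-8,-6,-3})-x^{-1}S_{-2,-4,-3,-2}-q^{-2}S_{0,0,0,0}.
\end{align*}

\subsection{Concluding remarks}
Any other expression for the solution of \eqref{eq:U}--\eqref{eq:W} yields further formulas for the $f_{\sN_a}$. For example, let
\[
K_{r,s}(x)=(-xq;q^2)_\infty\sum_{a,b\ge0}\frac{x^{a+2b}\,q^{a^2+2ab+2b^2+ra+sb}}{(q^2;q^2)_a(q^2;q^2)_b},
\]
so that $(1+xq)K_{r,s}(xq^2)=K_{r+2,s+4}(x)$. Cancelling a factor $1-q^{2a}$ or $1-q^{2b}$ as in Section~\ref{sec:warmup} gives
\[
K_{1,0}=K_{1,2}+x^2q^2K_{3,4},\qquad
K_{1,2}=K_{1,4}+x^2q^4K_{3,6}=K_{3,4}+xq^2(1+xq^2)K_{3,6}.
\]
These are \eqref{eq:W} and \eqref{eq:U} for $U=K_{1,2}$ and $W=K_{1,0}$, with $V$ defined by \eqref{eq:V}. Hence $T_{0,0,0}=K_{1,0}$, and \eqref{eq:G157} and \eqref{eq:G34T} give
\[
f_{\sN_1}=\sL\left[\frac{K_{1,0}}{(x^2;q^2)_\infty}\right],\qquad
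f_{\sN_3}=\sL\left[\frac{K_{3,4}}{(x^2q^2;q^2)_\infty}\right].
\]
When the infinite products are expanded in powers of $x$, these become the two quadruple sums of Takigiku and Tsuchioka \cite[Prop.~4.2]{TT2}.

Baker, Kanade, Russell, and Sadowski ask for a combinatorial explanation of their positive sums. Our proof is not bijective, but \eqref{eq:G157} suggests what to look for: a decomposition of each partition in $\sN_1$ into a staircase, a partition counted by Bressoud's series $T_{0,0,0}$, and a multiset of pairs of equal nonnegative parts.

\section{The mod 10 identities}\label{sec:mod10}

The second family of identities in~\cite{BKRS} has $Q$ in place of $2Q$, and consists of specializations of
\[
R(x,y)=\sum_{i,j,k,\ell\ge0}
\frac{x^{2j+k+\ell}\,y^{i+j+k}\,q^{Q}}{(q^2;q^2)_i(q^2;q^2)_j(q;q)_k(q;q)_\ell}.
\]
Once a staircase is removed in each variable, this series can be summed outright. We use the $q$-binomial theorem and the $q$-Gauss sum \cite[Thm.~2.1 and Cor.~2.4]{And},
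\[
\sum_{n\ge0}\frac{(\alpha;q)_n}{(q;q)_n}z^n=\frac{(\alpha z;q)_\infty}{(z;q)_\infty},\qquad
\sum_{n\ge0}\frac{(\alpha,\beta;q)_n}{(q,\alpha\beta z;q)_n}z^n
=\frac{(\alpha z,\beta z;q)_\infty}{(z,\alpha\beta z;q)_\infty},
\]
and the Rogers--Ramanujan identities \cite[Ch.~7]{And},
\begin{equation}\label{eq:RR}
\sum_{n\ge0}\frac{q^{n^2+\delta n}}{(q;q)_n}=\frac1{\theta(q^{1+\delta};q^5)}\qquad(\delta=0,1).
\end{equation}

\begin{thm}[Baker, Kanade, Russell, and Sadowski {\cite[\S6]{BKRS}}]
We have
\begin{equation}\label{eq:R}
R(x,y)=\sum_{m\ge0}\frac{x^mq^{m^2}}{(q;q)_m}\;\sum_{n\ge0}\frac{y^nq^{2n^2}}{(q^2;q^2)_n}.
\end{equation}
In particular, for $\delta,\varepsilon\in\{0,1\}$,
\begin{equation}\label{eq:mod10}
R(q^\delta,q^{2\varepsilon})=\frac1{\theta(q^{1+\delta};q^5)\,\theta(q^{2+2\varepsilon};q^{10})}.
\end{equation}
\end{thm}

\begin{proof}
Divide the coefficient of $x^my^n$ on each side of \eqref{eq:R} by $q^{m^2+2n^2}$. Since
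\[
Q=(2j+k+\ell)^2+2(i+j+k)^2+2ij+2i\ell+k\ell,
\]
we see from \eqref{eq:euler} that \eqref{eq:R} is equivalent to
\begin{equation}\label{eq:flat}
\sum_{i,j,k,\ell\ge0}
\frac{x^{2j+k+\ell}\,y^{i+j+k}\,q^{2ij+2i\ell+k\ell}}{(q^2;q^2)_i(q^2;q^2)_j(q;q)_k(q;q)_\ell}
=\frac1{(x;q)_\infty(y;q^2)_\infty}.
\end{equation}
On the left, sum over $i$ and $k$ by \eqref{eq:euler}, and then over $j$ by the $q$-binomial theorem. This gives
\begin{align*}
&\sum_{\ell\ge0}\frac{x^\ell}{(q;q)_\ell\,(xyq^\ell;q)_\infty(yq^{2\ell};q^2)_\infty}
\sum_{j\ge0}\frac{(yq^{2\ell};q^2)_j}{(q^2;q^2)_j}(x^2y)^j\\
&\qquad=\sum_{\ell\ge0}\frac{x^\ell\,(x^2y^2q^{2\ell};q^2)_\infty}
{(q;q)_\ell\,(xyq^\ell;q)_\infty(yq^{2\ell},x^2y;q^2)_\infty}
=\frac{(-xy;q)_\infty}{(y,x^2y;q^2)_\infty}
\sum_{\ell\ge0}\frac{(y;q^2)_\ell}{(q,-xy;q)_\ell}x^\ell .
\end{align*}
By the $q$-Gauss sum with $\alpha=-\beta=y^{1/2}$ and $z=x$, the last sum is $(x^2y;q^2)_\infty/(x,-xy;q)_\infty$. This proves \eqref{eq:flat}, and hence \eqref{eq:R}. Finally, \eqref{eq:mod10} follows from \eqref{eq:R} and \eqref{eq:RR} in the bases $q$ and $q^2$.
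\end{proof}

\end{document}
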